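# Multiparticle Brown–Ravenhall operators: the essential spectrum up to critical coupling and absence of singular continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Morozov's HVZ theorem for multiparticle Brown–Ravenhall operators in two ways. First, we prove it in every symmetry sector under weaker hypotheses, which admit critical Coulomb singularities, massless particles and potentials that are not locally square integrable. Second, for any number of massive particles with Coulomb repulsion of any strength, we determine the nature of the spectrum. The singular continuous spectrum is empty, the eigenvalues lie in a closed countable set, and in every sector the absolutely continuous spectrum is the whole HVZ half-line. This covers all atoms and molecules with fixed nuclei up to and including the critical charge.

## 1. Previous results and what is new

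Evans, Perry and Siedentop [EPS] showed that the one-electron atom is semibounded exactly for couplings
$$\gamma\le\gamma_c=\frac{2}{\pi/2+2/\pi}.$$
For $\gamma<\gamma_c$ they proved that $\sigma_{\rm ess}=[m,\infty)$ and $\sigma_{\rm sc}=\emptyset$.

HVZ theorems for many-electron atoms are due to Jakubassa-Amundsen [J1] and Morozov and Vugalter [MV]. Morozov [M, Theorem 6] treats general matrix potentials and all symmetry sectors. He assumes positive masses, locally square integrable potentials, and that the form norm is equivalent to the Sobolev norm of order $1/2$. The last assumption excludes critical coupling. Matte and Stockmeyer [MS] treat electrons with field-dependent projections. Abstract HVZ theorems for dispersive operators are given in [Da, GI].

Much less is known about the nature of the essential spectrum for $N\ge2$. The closest result I know is [J2]. It excludes singular continuous spectrum for the related two-electron Jansen–Hess operator, but only outside $[\Sigma_0,2m]$, where $\Sigma_0$ is the ionization threshold. It also excludes eigenvalues above $2m$ for the two-electron Brown–Ravenhall atom with $Z\le50$. Mourre estimates for dispersive $N$-body operators were proved under structural hypotheses in [De, Ge, Da]. To my knowledge these hypotheses have not been verified for the Brown–Ravenhall model, whose pair interaction is nonlocal and depends on the total momentum of the pair.

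The new results are as follows.

* Theorem 1 contains [M, Theorem 6] and removes the three restrictions above. Proposition 4 shows that its remaining coercivity hypothesis cannot be replaced by semiboundedness.
* Theorem 2 proves a Mourre estimate at all non-threshold energies, and $\sigma_{\rm sc}=\emptyset$, for every $N$. Its key ingredient is Lemma 7: the projected Coulomb interaction is repulsive in the commutator sense of Lavine [La], with a universal constant.

## 2. Setting and results

Write $p=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Sobolev spaces are $\mathcal H^r$, with norms $\|\cdot\|_r$, and $\mathcal H^\infty=\bigcap_r\mathcal H^r$. The Schwartz space is $\mathcal S$. Fix a smooth radial function $\eta:\mathbb R^3\to[0,1]$ with $\eta=0$ for $|x|\le1$ and $\eta=1$ for $|x|\ge2$, and put $\eta_R=\eta(\cdot/R)$. We use Hardy's inequality $|x|^{-2}\le4p^2$ and Kato's inequality $|x|^{-1}\le\frac\pi2|p|$.

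### The operator

For $m\ge0$ put
$$E=\sqrt{p^2+m^2},\qquad \mu=\frac mE,\qquad 
J=\begin{pmatrix}\sqrt{(1+\mu)/2}\\[2pt] \sqrt{(1-\mu)/2}\;\sigma\cdot p/|p|\end{pmatrix}.$$
The Foldy–Wouthuysen map $J$ is an isometry from $L^2(\mathbb R^3;\mathbb C^2)$ onto the positive spectral subspace of $\alpha\cdot p+\beta m$, and $J^*(\alpha\cdot p+\beta m)J=E$. For $m>0$, $E$ and $J$ are smooth symbols of orders $1$ and $0$.

Consider particles $n\in I=\{1,\dots,N\}$ with masses $m_n\ge0$. The potentials $V_n(x_n)$ and $U_{nj}(x_n-x_j)$ are locally integrable Hermitian matrix functions of sizes $4$ and $16$. For $T\subset I$, the escaping cluster, put $S=I\setminus T$. On $\mathcal H^\infty(\mathbb R^{3N};\mathbb C^{2^N})$ define
$$h_T[f]=\sum_{n\in I}\langle f,E_nf\rangle+\sum_{n\in S}\langle J_nf,V_nJ_nf\rangle+\sum_{\substack{n<j\\ n,j\in S\ \text{or}\ n,j\in T}}\langle J_nJ_jf,U_{nj}J_nJ_jf\rangle .$$
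Then $h:=h_\emptyset$ is the Brown–Ravenhall form, transported by $J_1\cdots J_N$.

### Symmetries

An element $(u,\epsilon)\in SU(2)\times\{\pm1\}$ acts on two-spinors by $f\mapsto uf(\epsilon R_u^{-1}x)$, where $R_u$ is the rotation associated with $u$. On four-spinors it acts in the same way, with the matrix $u$ replaced by $\operatorname{diag}(u,\epsilon u)$. The map $J$ intertwines these actions. Together with permutations we obtain a unitary representation $g\mapsto O_g$ of $SU(2)\times\{\pm1\}\times S_N$ on the $N$-particle space.

Let $G$ be any closed subgroup whose elements preserve the masses and conjugate $V_n,U_{nj}$ into $V_{\pi(n)},U_{\pi(n)\pi(j)}$. Here $\pi$ is the permutation part of the element. Let $G_T$ be the stabilizer of $T$.

Fix an irreducible representation $D$ of $G$ that occurs in the $N$-particle space. Let $\Pi_T$ be the sum of the isotypic projections of those irreducible representations of $G_T$ that occur in $D|_{G_T}$. Thus $\Pi_\emptyset$ is the $D$-isotypic projection, and $\Pi_\emptyset\le\Pi_T$.

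### Location of the essential spectrum

Assume that for some $s\in(0,1/2]$ the following hold.

* **(A1)** Each $Y\in\{V_n,U_{nj}\}$ is a bounded multiplier $\mathcal H^{1+s}(\mathbb R^3)\to\mathcal H^{-s}(\mathbb R^3)$.
* **(A2)** For each such $Y$, $\|\eta_RY\|_{\mathcal H^s\to\mathcal H^{-s}}\to0$ as $R\to\infty$.
* **(A3)** There are $c,C>0$ such that $h_T[f]\ge c\|f\|_s^2-C\|f\|^2$ for all $T$ and all $f\in\Pi_T\mathcal H^\infty$.

The form $h_T$ is closable on $\Pi_T\mathcal H^\infty$. Indeed, let $f_k$ be Cauchy in the form norm and tend to $0$ in $L^2$. Then $f_k\to0$ in $\mathcal H^s$ by (A3). By (A1), $h_T(f_k,g)\to0$ for each $g\in\Pi_T\mathcal H^\infty$, so $f_k\to0$ in the form norm.

Let $H_T^D$ be the operator of the closure and $Q_T\subset\mathcal H^s$ its form domain. Its norm is $\|f\|_{Q_T}^2=h_T[f]+C_0\|f\|^2$ with $C_0$ large. Write $H^D=H^D_\emptyset$ and $Q=Q_\emptyset$. For trivial $G$ we omit $D$.

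**Theorem 1.** *Under (A1)–(A3),*
$$\sigma_{\rm ess}(H^D)=[\varkappa_D,\infty),\qquad \varkappa_D:=\min_{T\ne\emptyset}\inf\sigma(H_T^D).$$

This contains [M, Theorem 6], with $s=1/2$:

* Assumption 2 of [M] gives (A3).
* Assumption 5 of [M] gives $\|1_{|x|>R}Y\|_{\mathcal H^{1/2}\to L^2}\to0$. For pair potentials, test it on $f(x_n-x_j)g(x_j)$. This implies (A2), and (A1) for the tail of $Y$.
* Assumption 4 of [M], $Y\in L^2_{\rm loc}$, gives (A1) for the rest of $Y$, since $\mathcal H^{3/2}\subset L^6$ and $L^{3/2}\subset\mathcal H^{-1/2}$.

The form bound, Assumption 1 of [M], is not needed. For example, repulsive potentials $|x|^{-a}$ are allowed for all $0<a<2$.

The thresholds also agree. For the product groups of [M], decompose $\operatorname{Ran}\Pi_T$ according to the symmetry types of the two clusters. Exactly the pairs of types allowed by the branching rules occur. On each piece, the bottom of the spectrum is the sum of the bottoms for the two clusters.

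### Nature of the spectrum

Now assume the following.

* **(B1)** $m_n>0$ and $U_{nj}(x)=e_{nj}/|x|$, with arbitrary constants $e_{nj}\ge0$.
* **(B2)** For some $s\in(0,1/2]$, each $V_n$ satisfies (A1), and $E_n+J_n^*V_nJ_n\ge c\langle p\rangle^{2s}-C$ as forms on $\mathcal H^\infty(\mathbb R^3;\mathbb C^2)$, with $c>0$.
* **(B3)** For some $\rho>0$, each $V_n$ is $C^2$ on $|x|\ge\rho$, and $(x\cdot\nabla)^2V_n$ is bounded there. Both $V_n$ and $x\cdot\nabla V_n$ tend to $0$ at infinity.

These imply (A1)–(A3) in every sector, and $H^D$ is then a restriction of $H$. The $V_n$ may still be matrix valued.

Let $L_S$ be the operator of the particles in $S$ alone, in the external field. Thus $L_I=H$, and $L_\emptyset=0$ on $\mathbb C$. With $m(T)=\sum_{n\in T}m_n$, define
$$\tau=\bigcup_{S\subsetneq I}\big(\sigma_{\rm p}(L_S)+m(I\setminus S)\big),\qquad d(\lambda,\Sigma)=\inf\{\lambda-t:\ t\in\Sigma,\ t\le\lambda\},$$
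where $\inf\emptyset=\infty$. Finally put
$$v(x)=\eta_{16\rho}(x)\,x,\qquad A=\sum_nA_n,\qquad A_n=\tfrac12\big(v(x_n)\cdot p_n+p_n\cdot v(x_n)\big).$$

**Theorem 2.** *Assume (B1)–(B3).*

1. *The sets $\tau$ and $\tau\cup\sigma_{\rm p}(H)$ are closed and countable. Eigenvalues outside $\tau$ have finite multiplicity and do not accumulate in $\mathbb R\setminus\tau$.*
2. *$\sigma_{\rm sc}(H)=\emptyset$, and in every symmetry sector*
$$\sigma_{\rm ac}(H^D)=\sigma_{\rm ess}(H^D)=[\varkappa_D,\infty).$$
3. *For $\lambda\in\mathbb R$ and $a<d(\lambda,\tau)/4$ there is an open interval $\Delta\ni\lambda$ with*
$$1_\Delta(H)[H,iA]1_\Delta(H)\ge a\,1_\Delta(H)+\text{a compact operator}.$$
4. *For $r>1/2$, the operator $\langle A\rangle^{-r}(H-z)^{-1}\langle A\rangle^{-r}$ is uniformly bounded for $\operatorname{Im}z\neq0$ and $\operatorname{Re}z$ in any compact set disjoint from $\tau\cup\sigma_{\rm p}(H)$.*

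Theorem 2 does not cover the general pair potentials of Theorem 1, and it does not exclude embedded eigenvalues.

**Corollary 3.** *Theorems 1 and 2 hold for any number of electrons of mass $m>0$, with $U_{nj}=e^2/|x|$ and*
$$V_n(x)=-\sum_{k=1}^{K}\frac{\gamma_k}{|x-y_k|},\qquad 0\le\gamma_k\le\gamma_c,$$
*where the points $y_k$ are distinct. In particular, on antisymmetric functions $\sigma_{\rm sc}=\emptyset$ and $\sigma_{\rm ac}=[\mathcal E_{N-1}+m,\infty)$. Here $\mathcal E_n$ is the bottom of the antisymmetric $n$-electron spectrum, and $\mathcal E_0=0$.*

**Proposition 4.** *Let $N=1$ and $m=1$, so that $\varkappa=1$. There is a compactly supported scalar $V$ with $|V(x)|\le C/|x|$ such that $h\ge0$ and the Friedrichs extension has $0$ in its essential spectrum.*

## 3. Localization

Throughout, $\varepsilon_R$ denotes quantities that tend to $0$ as $R\to\infty$.

Let $\Psi^\nu$ be the matrix pseudodifferential operators on $\mathbb R^3$ with symbols in $S^\nu_{1,0}$, with estimates uniform in $x$. By the standard calculus, $B\in\Psi^\nu$ maps $\mathcal H^r$ to $\mathcal H^{r-\nu}$. Moreover, for $F\in C_b^\infty$ and some $l$,
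$$\|[B,F]\|_{\mathcal H^r\to\mathcal H^{r-\nu+1}}\le C\max_{1\le|\alpha|\le l}\|\partial^\alpha F\|_\infty. \tag{1}$$

Let $\mathcal H_k^r$ be the space on $\mathbb R^{3N}$ with norm $\|\langle p_k\rangle^rf\|$. Treating the other variables as parameters, (1) holds in these spaces for $F\in C_b^\infty(\mathbb R^{3N})$. By translation invariance, (A1) and (A2) hold in them for $U_{nj}(x_n-x_j)$, both for $k=n$ and for $k=j$. We have $\mathcal H^s\subset\mathcal H^s_k$ and $\mathcal H_k^{-s}\subset\mathcal H^{-s}$. Write $\|\cdot\|_*$ for the operator norm $\mathcal H^s\to\mathcal H^{-s}$ on $\mathbb R^{3N}$.

A *regular term* is an operator of one of two kinds:

* an operator in $\Psi^1$ acting on one particle;
* an interaction $B^*Y\tilde B$ of one or two particles. Here $Y$ is a Hermitian matrix function of their positions, bounded $\mathcal H_k^{1+s}\to\mathcal H_k^{-s}$ for each particle $k$ involved. Each of $B,\tilde B$ is a product of one $\Psi^0$ operator per particle involved.

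A uniformly bounded family $F_R\in C_b^\infty(\mathbb R^{3N})$ is *slowly varying* if $\|\partial^\alpha F_R\|_\infty\to0$ for every $\alpha\ne0$.

**Lemma 5.** *Let $M$ be a regular term or one of the terms of $h$, and let $F_R$ be slowly varying.*

(i) *$\|[M,F_R]\|_*\to0$. If $M$ is regular, then also $\|[M,F]\|_*<\infty$ for every $F\in C_b^\infty$.*

(ii) *If $M$ is an interaction with potential $Y$ and $\|YF_R\|_*\to0$, then $\|MF_R\|_*\to0$.*

*Proof.* For $M\in\Psi^1$ use (1). For a regular pair interaction write $\tilde B=B_nB_j$. Then
$$[\tilde B,F]=B_n[B_j,F]+[B_n,F]B_j .$$
The first summand maps $\mathcal H_j^s\to\mathcal H_j^{1+s}$ and the second maps $\mathcal H_n^s\to\mathcal H_n^{1+s}$. Their norms are bounded by the right side of (1). Hence $\|Y[\tilde B,F]\|_*$ obeys such a bound, and so does $\|[B^*,F]Y\|_*$ by taking adjoints. The one-particle case is the same. Both claims now follow from
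$$[M,F]=B^*Y[\tilde B,F]+[B^*,F]Y\tilde B,\qquad MF=B^*YF\tilde B+B^*Y[\tilde B,F].$$

The terms of $h$ are regular unless a mass vanishes. In that case replace $E_k,J_k$ by $E_k\eta_\delta(p_k)$ and $J_k\eta_\delta(p_k)$. This gives regular terms with the same $Y$. It suffices to show that the error tends to $0$ in $\|\cdot\|_*$ as $\delta\to0$.

The kinetic error is at most $2\delta$. Every interaction error is a sum of terms with a factor $q_\delta=1-\eta_\delta(p_k)$ adjacent to $Y$, the other factors being bounded Fourier multipliers. On $\mathbb R^3$ write
$$Yq_\delta=\eta_RYq_\delta+Y(1-\eta_R)q_\delta .$$
As a map $L^2\to\mathcal H^{-s}$, the first term has norm at most $\varepsilon_R$, uniformly in $\delta\le1$, by (A2). Cauchy–Schwarz in momentum space gives $\|(1-\eta_R)q_\delta\|_{L^2\to\mathcal H^2}\le C_R\delta^{3/2}$, which controls the second term by (A1). Let $\delta\to0$ and then $R\to\infty$. ∎

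Define
$$\zeta_\emptyset=\prod_n\big(1-\eta_{2N}(x_n)\big),\qquad \zeta_T=\prod_{n\in T}\eta(x_n)\prod_{n\in T,\ j\in S}\eta(x_n-x_j)\quad(T\ne\emptyset).$$
At every point some $\zeta_T$ equals $1$. If $\max|x_n|\le2N$, take $T=\emptyset$. Otherwise the numbers $0,|x_1|,\dots,|x_N|$, put in increasing order, have a gap of length at least $2$. Take for $T$ the particles above the gap.

Let $\chi_T=\chi_{T,R}$ be the function $\zeta_T(\sum_{T'}\zeta_{T'}^2)^{-1/2}$ evaluated at $(x_1,\dots,x_N)/R$. These functions are slowly varying and satisfy $\sum_T\chi_T^2=1$. Each $\chi_T$ is $G_T$-invariant, and $\chi_\emptyset$ has compact support. For $T\ne\emptyset$ we have $\chi_T=1$ on
$$\Omega_{T,R}=\{|x_j|<R\ \ (j\in S),\quad |x_n-x_k|<R,\ \ |x_n|>4NR\ \ (n,k\in T)\},$$
because all the other $\chi_{T'}$ vanish there.

**Lemma 6.** *For large $R$, the maps $\chi_T:Q\to Q_T$ are uniformly bounded. For $f\in Q_T$ and $g\in\operatorname{Dom}H^D$,*
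$$|h_T(f,\chi_Tg)-\langle f,\chi_TH^Dg\rangle|\le\varepsilon_R\|f\|_{Q_T}\|g\|_Q. \tag{2}$$
*For every $\varphi\in C_c(\mathbb R)$, as operators from $\operatorname{Ran}\Pi_\emptyset$ to $\operatorname{Ran}\Pi_T$,*
$$\|\chi_T\varphi(H^D)-\varphi(H_T^D)\chi_T\|\to0\qquad(R\to\infty). \tag{3}$$

*Proof.* For a potential $Y$ in $h-h_T$ we have $Y\chi_T=(\eta_{R/2}Y)\chi_T$. So (A2) and Lemma 5 give
$$|h_T(f,\chi_Tg)-h(\chi_Tf,g)|\le\varepsilon_R\|f\|_s\|g\|_s,\qquad f,g\in\mathcal H^\infty. \tag{4}$$
Take $f=\chi_Tg$ and sum over $T$. This yields
$$\sum_Th_T[\chi_Tg]\le h[g]+\varepsilon_R\|g\|_s^2.$$
If $g\in\Pi_\emptyset\mathcal H^\infty$, then $\chi_Tg\in\Pi_T\mathcal H^\infty$, so (A3) bounds each summand from below. This proves the first claim.

For such $g$ we have $h(\chi_Tf,g)=h(\Pi_\emptyset\chi_Tf,g)$. Extend (4) by density, first in $g$ and then in $f$, to obtain (2).

Insert $f=(H_T^D+C_0)^{-1}f_0$ and $g=(H^D+C_0)^{-1}g_0$ in (2). This gives (3) for $\varphi(t)=(t+C_0)^{-1}$. The functions satisfying (3) form a uniformly closed algebra, so the Stone–Weierstrass theorem finishes the proof. ∎

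## 4. Proof of Theorem 1

**Step 1: there is no essential spectrum below $\varkappa_D$.** Let $\varphi\in C_c((-\infty,\varkappa_D))$. Then $\varphi(H_T^D)=0$ for $T\neq\emptyset$. By (3), $\chi_\emptyset^2\varphi(H^D)\to\varphi(H^D)$ in norm. Since $Q\subset\mathcal H^s$ with $s>0$, the approximating operators are compact. Hence $\varphi(H^D)$ is compact.

**Step 2: moving a cluster without changing its symmetry.** Fix $T\ne\emptyset$ and put
$$P=\sum_{n\in T}p_n,\qquad X=\frac1{|T|}\sum_{n\in T}x_n,\qquad Z_t=e^{-itP^2/2}.$$
The form $h_T$ is bounded on $\mathcal H^2$ and invariant under translations of the cluster $T$. It is therefore invariant under unitary functions of $P$. Moreover, $Z_t$ commutes with $G_T$ and preserves $\mathcal H^\infty$. Hence $Z_t$, and with it every bounded function of $|P|$, commutes with $H_T^D$. The use of $|P|$ in this problem is due to [M].

The group $Z_t$ is the free Schrödinger evolution in $X$. It commutes with the positions in $S$ and with the relative positions in $T$. As $t\to\infty$,
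$$Z_t\rightharpoonup0,\qquad 1_{|X|\le r}Z_t\to0,\qquad Z_t^*F(X/t)Z_t\to F(P). \tag{5}$$
The last two limits are strong, for every $r>0$ and every bounded Borel function $F$. The first two are standard. The third follows from $Z_t^*F(X/t)Z_t=e^{-iX^2/2t}F(P)e^{iX^2/2t}$.

Consequently, for any $\psi\in L^2$ and $\psi_t=Z_t\psi$,
$$\lim_{R\to\infty}\limsup_{t\to\infty}\|(1-1_{\Omega_{T,R}})\psi_t\|=0. \tag{6}$$

**Step 3: $\sigma(H_T^D)\subset\sigma_{\rm ess}(H^D)$.** Let $\lambda\in\sigma(H_T^D)$, and let $\varphi\in C_c(\mathbb R)$ be real and equal to $1$ near $\lambda$. Choose a unit vector $\psi\in\operatorname{Ran}\Pi_T$ with $\varphi(H_T^D)\psi=\psi$. Then also $\varphi(H_T^D)\psi_t=\psi_t$. The adjoint of (3), together with (6), gives
$$(\varphi(H^D)-1)\Pi_\emptyset\psi_t\to0 .$$

Let $g\notin G_T$. Its action on configurations maps $\Omega_{T,R}$ to a set $\Omega_{T',R}$ with $T'\ne T$, which is disjoint from $\Omega_{T,R}$. Hence $\langle\psi_t,O_g\psi_t\rangle\to0$ by (6). For $g\in G_T$ this inner product is independent of $t$. The character formula for $\Pi_\emptyset$ and dominated convergence give
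$$\|\Pi_\emptyset\psi_t\|^2\to\dim D\int_{G_T}\overline{\operatorname{tr}D(g)}\,\langle\psi,O_g\psi\rangle\,dg=\frac{\dim D}{[G:G_T]}\sum_\delta\frac{n_\delta}{\dim\delta}\|\psi^\delta\|^2 .$$
Here $dg$ is the Haar probability measure of $G$, $n_\delta$ is the multiplicity of the irreducible representation $\delta$ in $D|_{G_T}$, and $\psi^\delta$ is the $\delta$-isotypic component of $\psi$. The limit is positive because $\psi\in\operatorname{Ran}\Pi_T$.

Since $\Pi_\emptyset\psi_t\rightharpoonup0$, the operator $\varphi(H^D)$ is not compact. This holds for all such $\varphi$, so $\lambda\in\sigma_{\rm ess}(H^D)$.

**Step 4: $\sigma(H_T^D)$ is a half-line.** Suppose that some $\lambda>\inf\sigma(H_T^D)$ is not in the spectrum. Then $\Theta=1_{(-\infty,\lambda)}(H_T^D)$ is nonzero and equals $\varphi(H_T^D)$ for some $\varphi\in C_c(\mathbb R)$.

Put $F_\epsilon=e^{i\epsilon\langle X\rangle}$. These functions are unimodular and $G_T$-invariant, and they are slowly varying as $\epsilon\to0$. Lemma 5 gives
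$$|h_T(f,F_\epsilon g)-h_T(\overline{F_\epsilon}f,g)|\le o(1)\|f\|_s\|g\|_s .$$
Taking $f=F_\epsilon g$ shows that $F_\epsilon$ is uniformly bounded on $Q_T$ for small $\epsilon$. The proof of (2) and (3) then applies with $h_T$ on both sides and gives
$$\|[\Theta,F_\epsilon]\|\to0\qquad(\epsilon\to0). \tag{7}$$

The projection $\Theta$ commutes with the spectral projections of $|P|$. By (A3), unit vectors with sufficiently large $|P|$ have energy above $\lambda$. Hence $|P|$ is bounded on $\operatorname{Ran}\Theta$. Let $r$ be the maximum of its spectrum there.

Fix $\epsilon>0$ and choose a unit vector $\psi\in\operatorname{Ran}\Theta$ with $1_{|P|>r-\epsilon}\psi=\psi$. For $y\in\mathbb R^3$,
$$\langle F_\epsilon\psi_t,e^{iy\cdot P}F_\epsilon\psi_t\rangle=\big\langle Z_t\psi,\ e^{i\epsilon(\langle X+y\rangle-\langle X\rangle)}Z_te^{iy\cdot P}\psi\big\rangle .$$
Since $\langle X+y\rangle-\langle X\rangle-y\cdot X/|X|\to0$ as $|X|\to\infty$, (5) shows that this converges to
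$$\langle\psi,e^{iy\cdot(P+\epsilon P/|P|)}\psi\rangle .$$
By Lévy's continuity theorem, the distribution of $P$ in the state $F_\epsilon\psi_t$ converges weakly to the distribution of $P+\epsilon P/|P|$ in the state $\psi$. The latter gives no mass to the closed ball of radius $r$. Therefore
$$\|\Theta F_\epsilon\psi_t\|\le\|1_{|P|\le r}F_\epsilon\psi_t\|\to0,\qquad\text{while}\qquad\|F_\epsilon\Theta\psi_t\|=1 .$$
So $\|[\Theta,F_\epsilon]\|\ge1$ for every $\epsilon>0$, which contradicts (7).

Steps 1, 3 and 4 prove Theorem 1. ∎

## 5. The projected Coulomb interaction is repulsive

In Sections 5–7 we assume (B1)–(B3) and take $G$ trivial. The Schwartz space is a core for all the forms, because it is dense in $\mathcal H^2$.

Let $A_n^0=\frac12(x_n\cdot p_n+p_n\cdot x_n)$ and $W_{nj}=|x_n-x_j|^{-1}$. The operator of the free cluster $T$ is
$$K_T=\sum_{n\in T}E_n+\sum_{n<j\in T}e_{nj}\widetilde W_{nj},\qquad \widetilde W_{nj}=J_n^*J_j^*W_{nj}J_nJ_j .$$

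**Lemma 7.** *For all positive masses, as forms on $\mathcal H^{1/2}$,*
$$[\widetilde W_{12},\,i(A_1^0+A_2^0)]\ge\tfrac14\widetilde W_{12}.$$
*Consequently,*
$$\Big[K_T,\ i\sum_{n\in T}A_n^0\Big]\ge\tfrac14\big(K_T-m(T)\big). \tag{8}$$

*Proof.* For a Fourier multiplier $b$ we have $[b(p),iA^0]=(p\cdot\nabla b)(p)$. Since $p\cdot\nabla\mu=-\mu(1-\mu^2)$ and $p/|p|$ is dilation invariant,
$$[J,iA^0]=\tfrac12(\mu^2-\beta\mu)J,\qquad\beta=\operatorname{diag}(1,1,-1,-1).$$
Also $[W_{12},i(A_1^0+A_2^0)]=W_{12}$. For $f\in\mathcal S$ and $u=J_1J_2f$, the expectation of the commutator in $f$ is therefore
$$\langle u,W_{12}u\rangle+\sum_{n=1,2}\operatorname{Re}\langle u,W_{12}(\mu_n^2-\beta_n\mu_n)u\rangle . \tag{9}$$
We claim that for scalar $g\in\mathcal S(\mathbb R^3)$ and both signs,
$$\operatorname{Re}\langle g,|x|^{-1}(\mu^2\pm\mu)g\rangle\ge-\tfrac38\langle g,|x|^{-1}g\rangle . \tag{10}$$

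Let $\mathcal K=L^2(\mathbb R^3,|x|^{-1}dx)$ and $\mathsf T_t=e^{-tp^2/m^2}$. Jensen's inequality gives $|\mathsf T_tg|^2\le\mathsf T_t|g|^2$. Newton's theorem gives $\mathsf T_t(|x|^{-1})\le|x|^{-1}$. Hence $\mathsf T_t$ is a contraction semigroup on $\mathcal K$. It is strongly continuous, since this holds on the dense subspace $\mathcal S$.

By Sz.-Nagy's theorem [SF, Theorem I.8.1], every strongly continuous contraction semigroup on a Hilbert space is the compression of a strongly continuous unitary group. So there is a positive measure $\varrho$ on $\mathbb R$, of total mass $\|g\|_{\mathcal K}^2$, with
$$\langle g,\mathsf T_tg\rangle_{\mathcal K}=\int e^{-it\xi}\,d\varrho(\xi)\qquad(t\ge0).$$
For $j=1,2$ we have $\mu^j=\Gamma(j/2)^{-1}\int_0^\infty t^{j/2-1}e^{-t}\,\mathsf T_t\,dt$. Hence
$$\langle g,\mu^jg\rangle_{\mathcal K}=\int(1+i\xi)^{-j/2}\,d\varrho(\xi).$$
With $w=(1+\xi^2)^{-1/2}$,
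$$\operatorname{Re}(1+i\xi)^{-1}=w^2,\qquad \operatorname{Re}(1+i\xi)^{-1/2}=\sqrt{w(1+w)/2}.$$
Now (10) follows from the identity
$$\Big(w^2+\frac38\Big)^2-\frac{w(1+w)}2=\Big(w^2-\frac16\Big)^2+\frac7{12}\Big(w-\frac37\Big)^2+\frac{23}{4032}>0 .$$

Apply (10) to each spinor component of $u$, with the position of the other particle fixed and taken as the origin. Then (9) is at least $(1-\frac38-\frac38)\langle u,W_{12}u\rangle$, which is the first assertion. For (8), add the kinetic inequality $[E,iA^0]=p^2/E\ge E-m$. By Kato's inequality, all these forms extend continuously to $\mathcal H^{1/2}$. ∎

## 6. Regularity with respect to $A$

We use a dilation that is switched off near the singularities of the external field, an idea going back to Hunziker [Hu]. The group $e^{itA}$ is induced by the flow of $v$. Since $v(x)=x$ for large $|x|$, it acts smoothly on $\mathcal S$.

For operators $\mathcal S\to\mathcal S'$ write $M'=[M,iA]$, $M''=(M')'$ and $M^{(0)}=M$. The corresponding forms are $h'(f,g)=h(iAf,g)+h(f,iAg)$ and $h''$.

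At critical coupling the form norm does not control the $\mathcal H^{1/2}$ norm. It still controls these commutators.

**Lemma 8.** *For $f\in\mathcal S$ we have $|h'[f]|+|h''[f]|\le C\|f\|_Q^2$. The operator $H$ is of class $C^2(A)$, and its commutator $[H,iA]$ is given by the continuous extension of $h'$ to $Q$.*

*Proof.* We first consider one particle, with form $\ell=E+J^*VJ$. Put $\theta=\eta_{4\rho}$. Split $V=\eta_\rho V+V_0$. The first part is bounded. The second satisfies (A1) and is supported in $|x|\le2\rho$.

The convolution kernels of $E$ and $J$ are smooth away from $0$ and decrease rapidly at infinity, together with all their derivatives. Call an operator *smoothing* if it maps $\mathcal H^{-r}$ to $\mathcal H^r$ for all $r$.

*(a) Kinetic energy away from the singularities.* We claim that
$$\|\theta f\|_{1/2}^2\le C\big(\ell[f]+C_0\|f\|^2\big). \tag{11}$$
Choose $\vartheta\in C_c^\infty(\{|x|<3\rho\})$ equal to $1$ on $|x|\le2\rho$. Then $\vartheta J\theta$ is smoothing, so
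$$\ell[\theta f]\ge\langle\theta f,E\theta f\rangle-C\|f\|^2.$$
With $\tilde\theta=(2-\theta^2)^{1/2}$, Lemma 5(i) gives
$$\ell[\theta f]+\ell[\tilde\theta f]\le2\ell[f]+C\|f\|_s^2.$$
Together with (B2), these two inequalities prove (11).

*(b) Commutators of the multipliers.* Let $b$ be $E$ or $J$, of order $\nu$. Write $A=A^0-A^c$, where $A^c$ is a scalar first-order differential operator with $C_c^\infty$ coefficients. Commutation with $A^c$ preserves $\Psi^\nu$. Commutation with $A^0$ preserves the Fourier multipliers in $\Psi^\nu$, and $[A^c,A^0]$ is of the same type as $A^c$. By the Jacobi identity, $b',b''\in\Psi^\nu$.

The function $1-\theta$ is supported in $|x|\le8\rho$, while the coefficients of $A$ are supported in $|x|\ge16\rho$. Hence for $j=1,2$ the operator
$$(1-\theta)b^{(j)}=(1-\theta)\,b\,(iA)^j$$
is smoothing. The same holds for $b^{(j)}(1-\theta)$. It follows that, for $j=1,2$,
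$$|\langle f,E^{(j)}f\rangle|+\|J^{(j)}f\|_{1/2}^2\le C\big(\|\theta f\|_{1/2}^2+\|f\|^2\big). \tag{12}$$
Since $V_0=V_0(1-\theta)$, we also obtain
$$\|VJ^{(j)}f\|_{-s}\le C\|f\|. \tag{13}$$

*(c) The $N$-particle estimate.* The form $h$ is a sum of semibounded one-particle forms and nonnegative pair terms. Each of these is therefore at most $C\|f\|_Q^2$. By (11) and (12), the kinetic parts of $h'$ and $h''$ satisfy the required bound.

By the Leibniz rule, the external-field parts are sums of terms
$$\langle J^{(a)}f,V^{(b)}J^{(c)}f\rangle,\qquad a+b+c\in\{1,2\}.$$
If $b\ge1$, then $V^{(b)}=(-v\cdot\nabla)^bV$ is bounded by (B3). If $b=0$, then (13) bounds the term by $C\|f\|_s\|f\|$.

Now take a pair with $e_{nj}>0$. The vector fields $v$ and $(v\cdot\nabla)v$ are globally Lipschitz, so
$$|W_{nj}'|+|W_{nj}''|\le CW_{nj}.$$
By the Leibniz rule and Cauchy–Schwarz, it suffices to prove
$$\|W_{nj}^{1/2}J_n^{(a)}J_j^{(b)}f\|\le C\|f\|_Q\qquad(a+b\le2).$$
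For $a=b=0$, the square of the left side is a constant multiple of a pair term of $h$. If $a\ge1$, Kato's inequality in $x_n$ bounds the left side by $C\|\langle p_n\rangle^{1/2}J_n^{(a)}f\|$, and (11) and (12) apply. The case $b\ge1$ is symmetric. This proves the bound on $h'$ and $h''$.

*(d) Regularity.* For $f\in\mathcal S$ we have $\frac d{dt}h[e^{itA}f]=h'[e^{itA}f]$. By Gronwall's inequality, $e^{itA}$ preserves $Q$, with norm at most $e^{C|t|}$. The bound on $h''$ then shows that
$$t\mapsto e^{-itA}(H+C_0)e^{itA}\in\mathcal B(Q,Q^*)$$
is differentiable in norm, with locally Lipschitz derivative. The same holds for its inverse, viewed in $\mathcal B(L^2)$. Recall that a bounded operator $B$ is of class $C^1(A)$ exactly when $t\mapsto e^{-itA}Be^{itA}$ is Lipschitz. Hence $(H+C_0)^{-1}$ is of class $C^2(A)$. Its first derivative at $t=0$ is $-(H+C_0)^{-1}h'(H+C_0)^{-1}$, which identifies the commutator. ∎

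Lemma 8 also applies to each subsystem $L_S$. Denote its commutator form by $\ell_S'$.

We have $H_T=L_S\otimes1+1\otimes K_T$, since the two forms agree on the common core $\mathcal S\otimes\mathcal S$. Let $h_T'$ be the commutator form of $H_T$ with $iA_T$, where
$$A_T=\sum_{n\in S}A_n+\sum_{n\in T}A_n^0.$$
By Lemmas 7 and 8, $h_T'$ is bounded on $Q_T$ and
$$h_T'\ge\ell_S'\otimes1+\tfrac14\,1\otimes\big(K_T-m(T)\big). \tag{14}$$

**Lemma 9.** *For $f\in Q$,*
$$\Big|h'[f]-\sum_Th_T'[\chi_Tf]\Big|\le\varepsilon_R\|f\|_Q^2 .$$

*Proof.* By Lemma 6 and density we may take $f\in\mathcal S$. The proof of Lemma 8 and Hardy's inequality show that $h'$ is a sum of regular terms. Lemma 5(i) gives
$$\Big|h'[f]-\sum_Th'[\chi_Tf]\Big|\le\varepsilon_R\|f\|_s^2.$$
For $R>32\rho$ we have $A\chi_Tf=A_T\chi_Tf$. Hence $h'[\chi_Tf]-h_T'[\chi_Tf]$ is the expectation, in $\chi_Tf$, of the commutator of $h-h_T$ with $iA$. This commutator is a sum of regular terms with potentials
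$$Y\in\{V_n,\ V_n',\ e_{nj}W_{nj},\ e_{nj}W_{nj}'\},\qquad n\in T,\ j\in S.$$
Each of them satisfies $\|Y\chi_T\|_\infty\to0$. Apply Lemma 5(ii). ∎

## 7. Proof of Theorem 2

We use the following form of Mourre's theorem [Mo]; see [ABG, Proposition 7.2.10, Corollary 7.2.11 and Section 7.4].

> Let $H$ be semibounded and of class $C^2(A)$. Then $\langle f,[H,iA]f\rangle=0$ for every eigenvector $f$ (the virial theorem). Suppose that on a bounded open interval $\Delta$ one has $1_\Delta(H)[H,iA]1_\Delta(H)\ge a1_\Delta(H)+\text{compact}$, with $a>0$. Then $\Delta$ contains finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum. Moreover, the bound in Theorem 2(4) holds on compact subsets of $\Delta\setminus\sigma_{\rm p}(H)$.

The induction follows the scheme of [PSS, FH]. Inequality (14) takes the place of the separation of the centre of mass, which is not available in this model.

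Let $\tau_S$ be the threshold set of $L_S$, and put $\hat\tau_S=\tau_S\cup\sigma_{\rm p}(L_S)$. We prove the following statements by induction on $|S|$.

* **(a)** If $a<d(\lambda,\tau_S)/4$, there are $\delta>0$ and a compact operator $\mathcal C$ such that $\ell_S'[f]\ge a\|f\|^2-\|\mathcal Cf\|^2$ for all $f\in\operatorname{Ran}1_{|L_S-\lambda|<\delta}$.
* **(b)** If $a<d(\lambda,\hat\tau_S)/4$, the same holds with $\mathcal C=0$.
* **(c)** The set $\hat\tau_S$ is closed and countable.

They are trivial for $S=\emptyset$, where $\hat\tau_\emptyset=\{0\}$. To simplify notation we carry out the induction step for the full set $I$, assuming the statements for all proper subsets. Then
$$\tau=\bigcup_{T\ne\emptyset}\big(\hat\tau_{I\setminus T}+m(T)\big)$$
is closed and countable. Fix $\lambda\in\mathbb R$ and $a<d(\lambda,\tau)/4$.

**The channel estimate.** Let $T\ne\emptyset$. We have $K_T\ge m(T)$ and $\hat\tau_S+m(T)\subset\tau$. For every $k\ge m(T)$ it follows that
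$$d(\lambda-k,\hat\tau_S)+k-m(T)\ge d(\lambda,\tau).$$
Given $k_0\ge m(T)$, apply (b) to $L_S$ at energy $\lambda-k_0$, with a constant slightly larger than $a-(k_0-m(T))/4$. This gives a neighbourhood of $k_0$ and a $\delta_1\in(0,1)$ such that, for all $k$ in that neighbourhood,
$$\ell_S'+\tfrac14\big(k-m(T)\big)\ge a\quad\text{on }\operatorname{Ran}1_{|L_S+k-\lambda|<\delta_1}.$$
These subspaces are zero for $k>\lambda+1-\inf\sigma(L_S)$. By compactness, one $\delta_1$ therefore works for all $k\ge m(T)$. Integrating in a spectral representation of $K_T$ and using (14), we obtain
$$h_T'\ge a\quad\text{on }\operatorname{Ran}1_{|H_T-\lambda|<\delta_1}.$$

For $g\in Q_T$ put
$$r_T(g)=\sup_{\|u\|_{Q_T}=1}|h_T(u,g)-\lambda\langle u,g\rangle| .$$
By the spectral theorem, the component of $g$ with $|H_T-\lambda|\ge\delta_1$ has $Q_T$-norm at most $Cr_T(g)$. Since $h_T'$ is bounded on $Q_T$,
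$$h_T'[g]\ge a\|g\|^2-C\|g\|_{Q_T}\,r_T(g)\qquad(T\ne\emptyset). \tag{15}$$
For $T=\emptyset$ we use $\|g\|_Q^2\le\|g\|_Q\,r_\emptyset(g)+C\|g\|^2$ and Lemma 8. They give
$$h'[g]\ge a\|g\|^2-C\|g\|_Q\,r_\emptyset(g)-C\|g\|^2 . \tag{16}$$

**Proof of (a).** Let $f\in\operatorname{Ran}1_{|H-\lambda|<\delta}$ with $\delta\le1$. Then $\|f\|_Q\le C\|f\|$. By Lemma 6, for all $T$,
$$\|\chi_Tf\|_{Q_T}\le C\|f\|,\qquad r_T(\chi_Tf)\le C(\delta+\varepsilon_R)\|f\|.$$
Insert $g=\chi_Tf$ in (15) and (16), and sum using Lemma 9. With $C$ independent of $\delta$ and of large $R$,
$$h'[f]\ge\big(a-C(\delta+\varepsilon_R)\big)\|f\|^2-C\|\chi_\emptyset f\|^2 .$$
The operator $\chi_\emptyset1_{|H-\lambda|<1}$ is compact. Choose $R$ large and $\delta$ small. Since $a<d(\lambda,\tau)/4$ was arbitrary, (a) follows.

**Proof of (b).** Suppose first that $\lambda\notin\sigma_{\rm p}(H)$. Then $\|\mathcal C\,1_{|H-\lambda|<\delta}\|\to0$ as $\delta\to0$. Since $d(\lambda,\hat\tau_I)\le d(\lambda,\tau)$, (b) follows from (a).

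Now let $\lambda\in\sigma_{\rm p}(H)$. Then $d(\lambda,\hat\tau_I)=0$, so we must treat $a<0$. If (b) fails, there are unit vectors $f_k\in\operatorname{Ran}1_{|H-\lambda|<1/k}$ with $h'[f_k]<a$. Pass to a subsequence converging weakly in $Q$ to some $f$. Then $Hf=\lambda f$, and $h'[f]=0$ by the virial theorem. Hence
$$h'[f_k]=h'[f_k-f]+o(1).$$
The vectors $f_k-f$ lie in the same spectral subspaces as $f_k$ and tend weakly to $0$. Also $\|f_k-f\|^2\to1-\|f\|^2\le1$. Statement (a) with the constant $a/2$ gives $\liminf h'[f_k]\ge a/2>a$, a contradiction.

**Proof of (c).** If $\lambda\notin\tau$, then $d(\lambda,\tau)>0$ because $\tau$ is closed. By (a) and Mourre's theorem, a neighbourhood of $\lambda$ contains only finitely many eigenvalues, counted with multiplicity. So $\tau\cup\sigma_{\rm p}(H)$ is closed and countable. This completes the induction.

We have proved assertions 1 and 3 of Theorem 2. Mourre's theorem gives assertion 4. It also shows that the singular continuous part of every spectral measure is carried by the countable set $\tau$, and hence vanishes.

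Finally, consider any symmetry sector. By Theorem 1, $\sigma_{\rm ess}(H^D)=[\varkappa_D,\infty)$. The operator $H^D$ has no singular continuous spectrum, and its eigenvalues lie in the closed countable set $\tau\cup\sigma_{\rm p}(H)$. Thus $\sigma_{\rm ac}(H^D)$ contains all but countably many points of $[\varkappa_D,\infty)$. It is closed and contained in $\sigma_{\rm ess}(H^D)$, so it equals this half-line. ∎

## 8. Critical coupling

**Proof of Corollary 3.** Conditions (B1), (B3) and (A1) are clear. It remains to verify the lower bound in (B2).

Let $J^0$ be the map $J$ for mass zero. Frank [Fr, Section 5], building on work of Solovej–Sørensen–Spitzer and Frank–Siedentop–Warzel, proved that for $0<s<1/2$ there is $c_s>0$ with
$$|p|-\gamma_c\,(J^0)^*|x|^{-1}J^0\ge c_s|p|^{2s}-1 .$$
The operator $E-|p|$ is bounded, and $|J(p)-J^0(p)|\le C\langle p\rangle^{-1}$. By Hardy's inequality, $|x|^{-1}(J-J^0)$ is bounded. So the massive and massless forms differ by a bounded form, as observed by Tix [Ti]. This proves (B2) for one nucleus with $\gamma\le\gamma_c$.

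For several nuclei choose real $\theta_k\in C_b^\infty(\mathbb R^3)$ with $\sum_k\theta_k^2=1$ and $\theta_k=0$ near $y_l$ for $l\ne k$. Let $\ell=E+J^*VJ$. By (1) and Hardy's inequality, $[\ell,\theta_k]$ is bounded on $L^2$. For $l\neq k$, so is
$$|x-y_l|^{-1}J\theta_k=|x-y_l|^{-1}\theta_kJ+|x-y_l|^{-1}[J,\theta_k].$$
Using the one-centre bound and $f=\sum_k\theta_k(\theta_kf)$, we obtain
$$\ell[f]\ge\sum_k\ell[\theta_kf]-C\|f\|^2\ge c\sum_k\|\theta_kf\|_s^2-C'\|f\|^2\ge c'\|f\|_s^2-C'\|f\|^2 .$$

In the antisymmetric sector, the channel with $|T|=t$ has its bottom at or above $\mathcal E_{N-t}+tm$, with equality for $t=1$. Theorem 1 gives $\mathcal E_n\le\mathcal E_{n-1}+m$ for all $n$. Hence $\varkappa=\mathcal E_{N-1}+m$. ∎

**Proof of Proposition 4.** Let $w$ be the indicator function of $1<|x|<2$, and put $w_\epsilon=\epsilon^{-1}w(\cdot/\epsilon)$. Then $\|w_\epsilon\|_{L^2}=O(\epsilon^{1/2})$.

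Choose $f\in\mathcal S$ with $\langle J^0f,wJ^0f\rangle>0$, and put $f_\epsilon=\epsilon^{-3/2}f(\cdot/\epsilon)$. As $\epsilon\to0$,
$$\epsilon\langle f_\epsilon,(E-tJ^*w_\epsilon J)f_\epsilon\rangle\to\langle f,|p|f\rangle-t\langle J^0f,wJ^0f\rangle .$$
So there is $t_*>0$ such that $E-t_*J^*w_\epsilon J$ has negative spectrum for all small $\epsilon$.

We construct operators $M_k=M_{k-1}-t_kJ^*w_{\epsilon_k}J$, starting from $M_0=E$, with $0<t_k<t_*$ and
$$\inf\sigma(M_k)=\lambda_k:=\frac1{k+1}.$$
Suppose $M_{k-1}\le E$ has been constructed. For small $\epsilon$, continuity in $t$ gives $t(\epsilon)\in(0,t_*)$ such that the spectrum of $M_{k-1}-t(\epsilon)J^*w_\epsilon J$ has bottom $\lambda_k$. By Weyl's theorem its essential spectrum is $[1,\infty)$. So $\lambda_k$ is an eigenvalue, with a normalized eigenfunction $\phi_\epsilon\in\mathcal H^1$.

For $g\in\mathcal H^2$ the function $Jg$ is bounded, and therefore
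$$\langle\phi_\epsilon,(M_{k-1}-\lambda_k)g\rangle=t(\epsilon)\langle J\phi_\epsilon,w_\epsilon Jg\rangle\to0 .$$
The space $(M_{k-1}-\lambda_k)\mathcal H^2$ is dense in $L^2$, so $\phi_\epsilon\rightharpoonup0$. With $\epsilon_0=1$, choose $\epsilon_k<\epsilon_{k-1}/2$ so small that $\phi_k:=\phi_{\epsilon_k}$ has inner product at most $1/k$ in modulus with each of the first $k$ vectors of a fixed orthonormal basis. Put $t_k=t(\epsilon_k)$.

Let $V=-\sum_kt_kw_{\epsilon_k}$. The annuli are disjoint, so $|V(x)|\le2t_*/|x|$. By monotone convergence, $0\le h\le M_k$ as forms on $\mathcal H^1$, for every $k$. By Hardy's inequality, $E+J^*VJ$ is a symmetric operator on $\mathcal H^1$, so it has a nonnegative Friedrichs extension. The unit vectors $\phi_k$ tend weakly to $0$ and satisfy $h[\phi_k]\le\lambda_k\to0$. Hence $0$ lies in its essential spectrum. ∎

## References

[ABG] W. Amrein, A. Boutet de Monvel, V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of N-Body Hamiltonians*, Birkhäuser, 1996.

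[Da] M. Damak, On the spectral theory of dispersive N-body Hamiltonians, J. Math. Phys. 40 (1999).

[De] J. Dereziński, The Mourre estimate for dispersive N-body Schrödinger operators, Trans. Amer. Math. Soc. 317 (1990), 773–798.

[EPS] W. D. Evans, P. Perry, H. Siedentop, The spectrum of relativistic one-electron atoms according to Bethe and Salpeter, Comm. Math. Phys. 178 (1996), 733–746.

[FH] R. Froese, I. Herbst, A new proof of the Mourre estimate, Duke Math. J. 49 (1982), 1075–1085.

[Fr] R. L. Frank, A simple proof of Hardy–Lieb–Thirring inequalities, Comm. Math. Phys. 290 (2009); arXiv:0809.3797.

[Ge] C. Gérard, The Mourre estimate for regular dispersive systems, Ann. Inst. H. Poincaré Phys. Théor. 54 (1991), 59–88.

[GI] V. Georgescu, A. Iftimovici, Localizations at infinity and essential spectrum of quantum Hamiltonians I, Rev. Math. Phys. 18 (2006); arXiv:math-ph/0506051.

[Hu] W. Hunziker, Distortion analyticity and molecular resonance curves, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986).

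[J1] D. H. Jakubassa-Amundsen, Localization of the essential spectrum for relativistic N-electron ions and atoms, Doc. Math. 10 (2005), 417–445.

[J2] D. H. Jakubassa-Amundsen, On the essential spectrum of the Jansen–Hess operator for two-electron ions, Math. Phys. Electron. J. 14 (2008), Paper 2.

[La] R. Lavine, Commutators and scattering theory I. Repulsive interactions, Comm. Math. Phys. 20 (1971).

[M] S. Morozov, Essential spectrum of multiparticle Brown–Ravenhall operators in external field, Doc. Math. 13 (2008); arXiv:0802.0453.

[Mo] E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391–408.

[MS] O. Matte, E. Stockmeyer, Spectral theory of no-pair Hamiltonians, Rev. Math. Phys. 22 (2010); arXiv:0803.1652.

[MV] S. Morozov, S. Vugalter, Stability of atoms in the Brown–Ravenhall model, Ann. Henri Poincaré 7 (2006); arXiv:math-ph/0511033.

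[PSS] P. Perry, I. M. Sigal, B. Simon, Spectral analysis of N-body Schrödinger operators, Ann. of Math. 114 (1981), 519–567.

[SF] B. Sz.-Nagy, C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

[Ti] C. Tix, Self-adjointness and spectral properties of a pseudo-relativistic Hamiltonian due to Brown and Ravenhall, preprint, 1997.
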